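\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
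\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Signed Kazhdan-Lusztig Polynomials in All Chambers]
{Signed Kazhdan-Lusztig Polynomials for All Real Forms and All Weyl Chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Signed Kazhdan-Lusztig polynomials record the signatures of the Jantzen layers
of a Verma module. For equal rank real forms and the dominant direction of
deformation, Yee expressed them through classical Kazhdan-Lusztig polynomials
at $-q$. We treat every real semisimple Lie algebra, every highest weight
admitting an invariant Hermitian form, and every Weyl chamber of directions.
In the dominant chamber the answer is an explicit sign times an unequal
parameter Kazhdan-Lusztig polynomial at $-q$. In any chamber, the value at $1$
is the same sign times a Dyer-Lehrer polynomial at $-1$. The individual
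coefficients need not be constant on a chamber, but the full polynomial
identity holds once the Verma module is replaced by the twisted Verma module
belonging to that chamber. This gives a signed Jantzen theorem for twisted
Verma modules.
\end{abstract}

\maketitle

\section{Introduction}
One way to attack the Unitary Dual Problem is to compute signatures of
invariant Hermitian forms by deformation \cite{V}. A signature can change only
at a reducibility point, and the change is read from the forms on the layers of
the Jantzen filtration. For highest weight modules, Yee \cite{Y08} collected
these data in signed Kazhdan-Lusztig polynomials. They depend on a real form,
an infinitesimal character and a direction of deformation. The main theorem of
\cite{Y12} identifies them, up to sign, with classical Kazhdan-Lusztig
polynomials at $-q$, provided that the real form has equal rank and the
direction is dominant. The non-equal rank case is posed there as a problem.

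Related results have been proved since. Adams, van Leeuwen, Trapa and Vogan
\cite[Theorem 20.6]{ALTV} obtained a formula of the same shape for
Harish-Chandra modules with real infinitesimal character, and they treat
non-equal rank groups by means of twisted polynomials. Davis and Vilonen
\cite{DV} derived that formula from a polarized form of the Jantzen conjecture
of \cite{BB}. Williamson \cite{Wi} proved local Hodge-Riemann relations for
Soergel bimodules. All of these theorems concern positive directions.
Williamson also found that for other directions the Jantzen filtration can
change and its layers can fail to be semisimple.

We remove the restrictions on both the real form and the direction. Full
definitions are in Section 2; in outline they are as follows. Let $\lambda$ be
an imaginary dominant weight with integral Weyl group $W$. The Verma modules in
its block which admit invariant Hermitian forms are the $M(x\lambda)$, with $x$
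in a subset $D_\lambda$ of the group $W^\theta$ fixed by the Cartan involution.
Write $P^{\lambda,\delta}_{x,y}$ for the signed polynomial of $L(y\lambda)$ in
$M(x\lambda)$, deformed in the direction $\delta$. If $\delta$ lies in the
chamber $w$, write $\widetilde P^{\lambda,\delta}_{x,y}$ for the same
polynomial formed with the twisted Verma module $M^w(x\lambda)$. The Hecke
algebra of $W^\theta$, with parameters given by the length function of $W$, has
Kazhdan-Lusztig polynomials $P^\theta_{x,y}$ and Dyer-Lehrer polynomials
$P^{\theta,w}_{x,y}$. Finally, put
\begin{equation}\label{eta}
\eta(\mu,\nu)=(-1)^{\epsilon(\mu-\nu)+\hgt(\mu-\nu)+r(\mu)+r(\nu)}.
\end{equation}
Here $\epsilon(\kappa)$ is the sum of the coefficients of the noncompact
imaginary simple roots in $\kappa$, and $r(\mu)$ is the number of pairs
$(\alpha,n)$ with $\alpha$ a positive imaginary root, $n\in\bbZ$ and
$1\le n\le(\mu,\alpha^\vee)$.

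\medskip
{\bf Main Theorem:}
Let $\g_0$ be any real semisimple Lie algebra and $\lambda$ any imaginary
dominant weight, possibly singular, non-integral or non-real. Let
$x,y\in D_\lambda$ and let $\delta$ be a direction in the chamber $w$.
\begin{enumerate}
\item If $(\delta,\beta^\vee)>0$ for every positive root $\beta$ with
$(x\lambda,\beta^\vee)\in\bbZ_{>0}$, for instance if $\delta$ is dominant, then
$$P^{\lambda,\delta}_{x,y}(q)=\eta(x\lambda,y\lambda)\,P^\theta_{x,y}(-q).$$
\item For every $\delta$,
$$P^{\lambda,\delta}_{x,y}(1)=\eta(x\lambda,y\lambda)\,P^{\theta,w}_{x,y}(-1).$$
\item For every $\delta$,
$$\widetilde P^{\lambda,\delta}_{x,y}(q)=\eta(x\lambda,y\lambda)\,
P^{\theta,w}_{x,y}(-q).$$
\end{enumerate}
\medskip

For equal rank, integral $\lambda$ and dominant $\delta$, part (1) is Yee's
theorem. For non-integral $\lambda$ the sign $(-1)^\epsilon$ stated in
\cite{Y12} needs the extra terms in \eqref{eta}; see Example \ref{su3}. They
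play the role of the orientation numbers of \cite{ALTV}.

The first two parts are sharp. In equal rank, the hypothesis of (1) is
necessary for its conclusion to hold for all $y$ (Proposition \ref{necessary}).
Part (2) cannot be upgraded to a formula for $P^{\lambda,\delta}_{x,y}(q)$ in
terms of $w$, because this polynomial is not constant on chambers (Example
\ref{su4}), contrary to what is assumed in \cite{Y08,Y12}. Part (3) is the
statement that holds in all chambers, and it implies the other two.

The proof rests on Soergel's description of category $\mathcal O$ and on the
theorems of Elias and Williamson \cite{EW14,EW21}. Passing from Jantzen
filtrations to Soergel bimodules is an idea of Soergel \cite{S08} and K\"ubel
\cite{K}; we carry the Hermitian forms along. The main new step is a
Hodge-Riemann theorem for every chamber (Theorem \ref{HR}), whose dominant case
is Williamson's theorem for Weyl groups. In other categories, hard Lefschetz
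theorems for hyperbolic restriction have been used to compute unsigned Jantzen
filtrations by Fujita and Hernandez \cite{FH}, following Grojnowski, and by
Droschl \cite{Dr}.

Section 2 defines the polynomials and reduces their computation to forms of
finite rank.

Section 3 derives the sign $\eta$.

Section 4 proves the results on Soergel bimodules.

Section 5 proves the Main Theorem, its corollaries and its sharpness.

\section{Signature Characters and Jantzen Filtrations for Twisted Verma Modules}
\begin{notation}
The following notation is used throughout.
\begin{itemize}
\item[-] $\g_0$ is a real semisimple Lie algebra with Cartan involution
$\theta$ and $\theta$-stable Cartan subalgebra $\h_0$. Their complexifications
are $\g$ and $\h$, and $\mfb=\h\oplus\mfn$ is a $\theta$-stable Borel
subalgebra.
\item[-] $X^*=-\bar X$ for $X\in\g$, and $\mu^*(H)=\overline{\mu(H^*)}$ for a
weight $\mu$. A weight or root is \emph{imaginary} if $\mu^*=\mu$. On the real
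span of the roots or of the coroots, $*$ agrees with $\theta$.
\item[-] $\mu_\alpha=(\mu,\alpha^\vee)$. The Verma module $M(\mu)$ and its
simple quotient $L(\mu)$ have highest weight $\mu-\rho$.
\item[-] $\lambda$ is imaginary and dominant, meaning that
$\lambda_\alpha\notin\bbZ_{<0}$ for $\alpha>0$. Its integral root system
$\Delta_\lambda$ has simple roots $\Pi_\lambda$ and Weyl group $W$, with length
function $\ell$ and long element $w_0$.
\item[-] $\Inv(x)=\{\beta\in\Delta_\lambda^+:x^{-1}\beta<0\}$ and
$\pi_x=\prod_{\beta\in\Inv(x)}\beta^\vee$.
\item[-] $W_J$ is the stabilizer of $\lambda$, where $J\subset\Pi_\lambda$, and
$D_\lambda$ is the set of $x\in W^\theta$ that are longest in $xW_J$.
\item[-] A \emph{direction} is a nonzero $\theta$-fixed $\delta$ in the real
span of the roots with $\delta_\beta\ne0$ for all $\beta\in\Delta_\lambda$. Its
\emph{chamber} is the $w\in W^\theta$ with
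$\Inv(w)=\{\beta\in\Delta_\lambda^+:\delta_\beta<0\}$.
\end{itemize}
\end{notation}

A Verma module $M(\mu)$ has a nonzero invariant Hermitian form exactly when
$\mfb$ is $\theta$-stable and $\mu$ is imaginary \cite[p.~641]{Y05}. In that
case $*$ fixes the dominant weight $\lambda$ in the integral Weyl group orbit
of $\mu$, and $\mu=x\lambda$ for a unique $x\in D_\lambda$. So our setting
covers all such modules. The papers \cite{Y08,Y12} start from the antidominant
weight instead; their chamber $w_\lambda^0$ is our chamber $1$.

The group $W^\theta$ is a Coxeter group, generated by the long elements $w_I$
of the $\theta$-orbits $I\subset\Pi_\lambda$, and $\ell$ is a weight function
on it \cite[Chapter 16]{L}. Its Hecke algebra has a $\bbZ[v^{\pm1}]$-basis
$\{\bH_x\}$, with $\bH_x\bH_z=\bH_{xz}$ when lengths add and
$(\bH_{w_I}+v^{\ell(w_I)})(\bH_{w_I}-v^{-\ell(w_I)})=0$. The Kazhdan-Lusztig
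element $\underline\bH_y$ is the unique element of
$\bH_y+\sum_{x<y}v\bbZ[v]\bH_x$ fixed by the involution $\bar v=v^{-1}$,
$\overline{\bH_x}=\bH_{x^{-1}}^{-1}$.

\begin{definition}
For $w,x,y\in W^\theta$, define $P^{\theta,w}_{x,y}$ by
$$\bH_{w^{-1}}\underline\bH_y=\sum_{x\in W^\theta}v^{\ell(y)-\ell(x)}
P^{\theta,w}_{x,y}(v^{-2})\,\bH_{w^{-1}x},$$
and put $P^\theta_{x,y}=P^{\theta,1}_{x,y}$.
\end{definition}
In equal rank, $P^\theta_{x,y}$ is the classical polynomial $P_{x,y}$, and the
$P^{\theta,w}_{x,y}$ are the polynomials whose positivity was proved by Dyer
and Lehrer \cite{DL}.

Let $T$ be the completion of $S(\h)$ at $0$ and $\bbF$ its fraction field.
Extend $*$ to an antilinear involution of both. In a $\g\otimes T$-module, a
vector has weight $\kappa$ if each $H\in\h$ acts on it by $\kappa(H)+H\in T$.
An invariant Hermitian form is $T$-linear in the first variable and satisfies
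$\langle m,n\rangle=\langle n,m\rangle^*$ and
$\langle Xm,n\rangle=\langle m,X^*n\rangle$. We write $M^h$ for the Hermitian
dual of $M$, taken weight by weight, and call a form \emph{unimodular} if it
identifies $M$ with $M^h$.

Let $\mu=x\lambda$ with $x\in D_\lambda$. The deformed Verma module $M_T(\mu)$
carries the Shapovalov form, normalized to be $1$ on the generator. Let
$M_T(\mu)^\vee\subset M_\bbF(\mu)$ be the dual lattice. By Shapovalov's
determinant formula, it agrees with $M_T(\mu)$ after inverting the $\beta^\vee$
with $\beta>0$ and $\mu_\beta\in\bbZ_{>0}$.

\begin{definition}
For $w\in W^\theta$, the deformed \emph{twisted Verma module} is
$$M^w_T(\mu)=M_T(\mu)[\pi_w^{-1}]\cap M_T(\mu)^\vee .$$
A direction $\delta$ gives a map $T\to A=\bbC[[t]]$, $H\mapsto\delta(H)t$. Put
$M_A(\mu)=A\otimes_TM_T(\mu)$, let $M^w_A(\mu)$ be the image of $M^w_T(\mu)$ in
$M_A(\mu)[t^{-1}]$, and put $M^w(\mu)=M_A^w(\mu)/tM_A^w(\mu)$.
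\end{definition}
Thus $w=1$ gives the Verma module and $w=w_0$ its dual. This is a lattice
version of the twisted Verma modules of \cite{AL}; we use only the definition
just given. Note that $M_A(\mu)$ and $M^w_A(\mu)$ are two lattices in the same
family $M(\mu+t\delta)$.

Let $N$ be a free $A$-module of finite rank with a non-degenerate Hermitian
form valued in $\bbC((t))$. For $j\in\bbZ$, let $N^{\langle j\rangle}$ be the
image of $N\cap t^jN^\vee$ in $N/tN$. The \emph{Jantzen layer}
$N_{\langle j\rangle}=N^{\langle j\rangle}/N^{\langle j+1\rangle}$ carries the
non-degenerate form $t^{-j}\langle\cdot,\cdot\rangle|_{t=0}$. Concretely, $N$
has an orthogonal basis with norms of the form $\pm t^i$, and the vectors with
$i=j$ give a basis of $N_{\langle j\rangle}$. The same definition applies to
$M_A(\mu)$ and $M^w_A(\mu)$, whose layers are $\g$-modules of finite length.
The signature character of such a module $N$ is
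$ch_sN=\sum_{\kappa=\kappa^*}\sig(N_\kappa)e^\kappa$, where $\sig$ is the
number of positive squares minus the number of negative squares.

\begin{definition}\label{signedKL}
Write $ch_sM_A(x\lambda)_{\langle j\rangle}=\sum_{y\in D_\lambda}a_{x,y,j}\,
ch_sL(y\lambda)$. Following \cite{Y08}, the \emph{signed Kazhdan-Lusztig
polynomial} is
$$P^{\lambda,\delta}_{x,y}(q)=\sum_ja_{x,y,j}\,q^{(\ell(y)-\ell(x)-j)/2}.$$
Define $\widetilde P^{\lambda,\delta}_{x,y}$ in the same way from
$M^w_A(x\lambda)$, where $w$ is the chamber of $\delta$. A priori both lie in
$\bbZ[q^{\pm1/2}]$.
\end{definition}

The characters $ch_sL(y\lambda)$ are linearly independent, and the next lemma
shows that the expansion exists even if a layer is not semisimple. In the block
of deformed category $\mathcal O$ over $T$ attached to $\lambda$, each $L(\nu)$
has a projective cover $\cP(\nu)$. It has a Verma flag and reduces to the usual
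projective cover \cite{S90,F03}. The functor $\bbV_\nu=\Hom(\cP(\nu),-)$ is a
direct summand of a weight space functor. It is therefore exact, commutes with
base change, and takes modules with free weight spaces to free modules. For
imaginary $\nu$, fix $p_\nu\in\cP(\nu)$ of weight $\nu-\rho$ with nonzero image
in $L(\nu)$. A form on $M$ then induces the form
$\langle f,g\rangle=\langle f(p_\nu),g(p_\nu)\rangle$ on $\bbV_\nu M$.

\begin{lemma}\label{mult}
The functor $\bbV_\nu$ preserves unimodular forms, dual lattices and Jantzen
layers. If $N$ is a $\g$-module of finite length in the block with a
non-degenerate invariant Hermitian form, then
$$ch_sN=\sum_{y\in D_\lambda}\sig(\bbV_{y\lambda}N)\,ch_sL(y\lambda).$$
In particular $a_{x,y,j}$ is the signature of the $j^{\text{th}}$ layer of
$\bbV_{y\lambda}M_A(x\lambda)$, and likewise for $M_A^w(x\lambda)$.
\end{lemma}
\begin{proof}
Let $M$ have free weight spaces of finite rank over $T$, $A$ or $\bbC$.
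Evaluation at $p_\nu$ gives a natural map $\bbV_\nu(M^h)\to(\bbV_\nu M)^h$, and
we claim that it is an isomorphism. By Nakayama's lemma we may work over
$\bbC$, and by exactness we may take $M=L(\kappa)$. Then $M^h=L(\kappa^*)$.
Both sides vanish unless $\kappa=\nu$, in which case the map pairs the two
highest weight lines. This proves the claim. Exact functors preserve
intersections and images, so the first assertion follows.

If $N_0\subset N$ is an isotropic submodule, then
$\bbV_\nu(N_0^\perp)=(\bbV_\nu N_0)^\perp$. Hence neither side of the formula
changes when $N$ is replaced by $N_0^\perp/N_0$. If $N$ has no nonzero
isotropic submodule, it is an orthogonal sum of simple modules, and for these
the formula is clear.
\end{proof}

\section{Computing the Sign $\eta$}
\begin{notation}
In this section we use the full root system of $\g$.
\begin{itemize}
\item[-] $\alpha_i$ are the simple roots and $s_i$ the simple reflections. The
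Chevalley generators are chosen so that $e_i^*=\pm f_{\theta i}$, with the
minus sign exactly when $\alpha_i$ is noncompact imaginary.
\item[-] $U_\kappa=U(\mfn^-)_{-\kappa}$ is identified with a weight space of
$M(\mu)$, for any weight $\mu$.
\item[-] $(\cdot,\cdot)_\mu$ is the contravariant bilinear form on $M(\mu)$,
for which $e_i$ and $f_i$ are adjoint.
\item[-] $\chi:U(\mfn^-)\to\bbC$ is the algebra map with $\chi(f_i)=1$.
\item[-] $\Omega_\kappa(\mu)$ is the norm of the functional $\chi|_{U_\kappa}$
under the inverse of $(\cdot,\cdot)_\mu$. It is a rational function of $\mu$.
\item[-] $H_{\gamma,n}=\{\mu:\mu_\gamma=n\}$ for $\gamma>0$ and
$n\in\bbZ_{>0}$.
\item[-] $G(\mu)=\prod_{\alpha>0}\Gamma(1-\mu_\alpha)^{-1}$. This entire
function has simple zeros along the $H_{\gamma,n}$ and no others.
\end{itemize}
\end{notation}

We find the sign of the deepest Jantzen layer from the leading pole of
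$\Omega_\kappa$. Recall that the determinant of $(\cdot,\cdot)_\mu$ on
$U_\kappa$ is a nonzero constant times
$\prod_{\gamma,n}(\mu_\gamma-n)^{\dim U_{\kappa-n\gamma}}$ \cite{Sh}.

\begin{lemma}\label{residue}
The inverse of $(\cdot,\cdot)_\mu$ has at most simple poles along each
$H_{\gamma,n}$, and on that hyperplane
$\Res\Omega_\kappa(\mu)=\Res\Omega_{n\gamma}(\mu)\cdot
\Omega_{\kappa-n\gamma}(s_\gamma\mu)$.
\end{lemma}
\begin{proof}
At a generic $\mu\in H_{\gamma,n}$, the radical contains a submodule
$M(s_\gamma\mu)=U(\mfn^-)\Theta$ with $\Theta\in U_{n\gamma}$. Its dimension in
each weight equals the order of vanishing of the determinant. So it is the
whole radical, and the derivative of the form across the hyperplane is
non-degenerate on it. Thus the pole is simple, and the residue is the inverse
of this derivative. The derivative is contravariant, so it is a multiple of
$(\cdot,\cdot)_{s_\gamma\mu}$. Now use $\chi(u\Theta)=\chi(u)\chi(\Theta)$.
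\end{proof}

The next identity is the algebraic counterpart of the cancellation of poles in
the series expansion of Whittaker functions \cite{Ha}. The induction on height
in its proof is the one used in \cite{Sh} to construct singular vectors and in
\cite{Y05} to compute wall-crossing signs.

\begin{proposition}\label{whittaker}
The function $\widetilde\Omega_\kappa=(-1)^{\hgt\kappa}G\,\Omega_\kappa$ is
entire. If $\nu$ is the antidominant weight in the integral Weyl group orbit of
$\mu$, then $\widetilde\Omega_{\mu-\nu}(\mu)=G(\nu)\ne0$.
\end{proposition}
\begin{proof}
The function is entire by Lemma \ref{residue}. It suffices to prove
$$\widetilde\Omega_\kappa(\mu)=\widetilde\Omega_{\kappa-n\gamma}(s_\gamma\mu)
\qquad\text{for }\mu\in H_{\gamma,n},$$
because a chain of such reflections leads from $\mu$ to $\nu$, and
$\widetilde\Omega_0=G$. Put
$g_\kappa(\mu)=(-1)^{\hgt\kappa}G(\mu)/G(\mu-\kappa)$, which is a rational
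function. By Lemma \ref{residue} and continuity, it is enough to show that
\begin{equation}\label{one}
g_{n\gamma}\Omega_{n\gamma}=1\quad\text{at a generic point of }H_{\gamma,n}.
\end{equation}
If $\gamma$ is simple, then
$\Omega_{n\gamma}=1/\big(n!\prod_{k=1}^n(\mu_\gamma-k)\big)$. On the hyperplane
the factors of $g_{n\gamma}$ with $\alpha\ne\gamma$ cancel, since $s_\gamma$
permutes those roots. What remains of the product is
$\Gamma(2n+1-\mu_\gamma)/\big(n!\,\Gamma(n+1-\mu_\gamma)\big)$, which is $1$ at
$\mu_\gamma=n$.

Otherwise choose $i$ with $\hgt(s_i\gamma)<\hgt\gamma$ and put
$\kappa=n\gamma$. By $\mathfrak{sl}_2$ theory, $e_if_i$ is invertible on
$U_{\kappa-\alpha_i}$ unless $\mu_{\alpha_i}$ lies in a certain finite set of
integers. Outside that set, $U_\kappa$ is the orthogonal direct sum of
$\ker e_i$ and $f_iU_{\kappa-\alpha_i}$. Let $\Omega^i_\kappa(\mu)$ be the norm
of the restriction of $\chi$ to $\ker e_i$. We claim that, as rational
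functions,
\begin{equation}\label{reflect}
(g_\kappa\Omega^i_\kappa)(\mu)=(g_{s_i\kappa}\Omega^i_{s_i\kappa})(s_i\mu).
\end{equation}
By Zariski density we may assume that $m=\mu_{\alpha_i}$ is a large positive
integer and that $\mu$ is otherwise generic. Put $m'=m-\kappa_{\alpha_i}$. The
quotient $M(\mu)/M(s_i\mu)$ is locally finite for the $\mathfrak{sl}_2$ of
$\alpha_i$. So for $a\in U_\kappa\cap\ker e_i$ we have $f_i^{m'}a=a'f_i^m$,
where $a'\in U_{s_i\kappa}$ is killed by $e_i$ in $M(s_i\mu)$. The map
$a\mapsto a'$ is injective and preserves $\chi$. It is bijective, because the
dimension of $U_\kappa\cap\ker e_i$ is the number of partitions of $\kappa$
into positive roots other than $\alpha_i$, and this number is $s_i$-invariant.

Deform $\mu_{\alpha_i}$ to $m+t$, keeping $a$ and $b$ in $\ker e_i$. Then
$$(f_i^{m'}a,f_i^{m'}b)=m'!\,t(t+1)\cdots(t+m'-1)\,(a,b).$$
The derivative of the form on the radical $M(s_i\mu)$ is
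$m!\,(m-1)!\,(\cdot,\cdot)_{s_i\mu}$. Hence $(a',b')_{s_i\mu}=c\,(a,b)_\mu$
with $c=m'!\,(m'-1)!/\big(m!\,(m-1)!\big)$, and so
$\Omega^i_{s_i\kappa}(s_i\mu)=c^{-1}\Omega^i_\kappa(\mu)$. On the other hand,
$$\frac{g_{s_i\kappa}(s_i\mu)}{g_\kappa(\mu)}=(-1)^{m-m'}\lim_{t\to0}
\frac{\Gamma(1-m-t)\,\Gamma(1+m'+t)}{\Gamma(1-m'-t)\,\Gamma(1+m+t)}=c.$$
This proves \eqref{reflect}.

At a generic point of $H_{\gamma,n}$, the radical in $U_{n\gamma}$ is
$\bbC\Theta\subset\ker e_i$. So $\Omega_\kappa-\Omega^i_\kappa$ is regular
there, while $g_\kappa$ vanishes. Thus $\Omega$ may be replaced by $\Omega^i$
in \eqref{one}, and the same is true for $s_i\gamma$. Now \eqref{reflect}
reduces \eqref{one} for $\gamma$ to \eqref{one} for $s_i\gamma$.
\end{proof}

\begin{theorem}\label{socle}
Let $\mu$ be imaginary, let $\nu$ be as in Proposition \ref{whittaker}, and let
$d$ be the number of positive roots $\alpha$ with $\mu_\alpha\in\bbZ_{>0}$. In
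the direction $\rho$, the $d^{\text{th}}$ Jantzen layer of $M(\mu)$ has
signature character $\eta(\mu,\nu)\,ch_sL(\nu)$.
\end{theorem}
\begin{proof}
Let $\tau$ be the antilinear automorphism of $U(\mfn^-)$ with
$\tau(f_i)=e_i^*$. At an imaginary weight, the Hermitian and bilinear forms are
related by $\langle u,u'\rangle=(u,\tau u')$. By Lemma \ref{residue}, the
inverse form along $\mu+t\rho$ has a pole of order at most $d$, so the layers
beyond the $d^{\text{th}}$ vanish. The $d^{\text{th}}$ layer is thus a
submodule of $M(\mu)$ with a non-degenerate form. If it is nonzero, its socle
is $L(\nu)$, and by duality so is its head. Since $[M(\mu):L(\nu)]=1$, the
layer is $0$ or $L(\nu)$.

Put $\kappa=\mu-\nu$. On $U_\kappa$ we have
$\chi(\tau u)=(-1)^{\epsilon(\kappa)}\overline{\chi(u)}$. So the Hermitian norm
of $\chi|_{U_\kappa}$ is
$$(-1)^{\epsilon(\kappa)}\Omega_\kappa(\mu+t\rho)\sim
(-1)^{\epsilon(\kappa)+\hgt\kappa}\,\frac{G(\nu)}{G(\mu+t\rho)}
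\qquad(t\to0^+).$$
This has a pole of order exactly $d$. The factors of $G$ belonging to a pair
$\alpha\ne\theta\alpha$ are complex conjugates, so $G(\mu+t\rho)$ has sign
$(-1)^{r(\mu)}$ and $G(\nu)$ has sign $(-1)^{r(\nu)}$. The leading coefficient
therefore has sign $\eta(\mu,\nu)$.

In an orthogonal basis $\{u_k\}$ with norms $\pm t^{j_k}$, the same norm equals
$\sum_k\pm|\chi(u_k)|^2t^{-j_k}$. By the first paragraph, all $j_k\le d$, with
equality at most once. So equality occurs, and that basis vector has sign
$\eta(\mu,\nu)$.
\end{proof}

If $\mu$ is integral, then modulo $2$,
$$r(\mu)\equiv\sum_{\alpha>0}\max(0,\mu_\alpha)
=(\mu,\rho^\vee)+\tfrac12\sum_{\alpha>0}|\mu_\alpha|.$$
The last sum is Weyl group invariant. So for integral $\lambda$ the sign
$\eta(x\lambda,y\lambda)$ reduces to $(-1)^{\epsilon(x\lambda-y\lambda)}$.

\begin{example}\label{su3}
Let $\g_0=\mathfrak{su}(3)$ and $\lambda=\rho/2$, so that $W=\{1,s\}$ with
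$s=s_{\alpha_1+\alpha_2}$. The singular vector of $M(\lambda)$ is
$f_1f_2+f_2f_1$, and its norm in $M(\lambda+t\rho)$ is $2t(2t-1)$. Thus
$P^{\lambda,\rho}_{1,s}=-1$, although $\epsilon=0$. This agrees with
\eqref{eta}: the height is $2$, while $r(\lambda)=1$ and $r(s\lambda)=0$.
\end{example}

\section{Hodge-Riemann Relations for Soergel Bimodules in an Arbitrary Chamber}
\begin{notation}
Soergel bimodules \cite{S07} are taken for the Coxeter group $W$.
\begin{itemize}
\item[-] $R\subset T$ is the symmetric algebra of the real span of the coroots
of $\g$, with generators in degree $2$, and $R_+$ is its augmentation ideal. We
put $Q=R[\pi_{w_0}^{-1}]$.
\item[-] $R_x$ is $R$ with $f\in R$ acting on the right by $x(f)$.
\item[-] For a Soergel bimodule $B$ we have
$B\subset Q\otimes_RB=\bigoplus_{x\in W}B_{Q,x}$, where $f$ acts on the right
of $B_{Q,x}$ by $x(f)$. We write $\Gamma_xB=B\cap B_{Q,x}$, and $\Gamma^xB$ for
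the projection of $B$ to $B_{Q,x}$.
\item[-] A form on $B$ is symmetric, of degree $0$, left $R$-bilinear and
unimodular, and right multiplications are self-adjoint. The $B_{Q,x}$ are then
orthogonal, and $\Gamma_xB$ and $\Gamma^xB$ are dual lattices.
\item[-] For $I\subset\Pi_\lambda$ with long element $w_I$, put
$\pi_I=\pi_{w_I}$ and $\partial_If=\sum_{z\in W_I}z(f/\pi_I)$. The pairing
$\partial_I(fg)$ on $R$ is perfect over the invariants $R^I$.
\item[-] $BB_I=B\otimes_{R^I}R$, with degrees lowered by $\ell(w_I)$. It is a
Soergel bimodule, with the induced form
$(b\otimes f,b'\otimes g)=(b\,\partial_I(fg),b')$. When $W_I=\{1,s\}$ we write
$BB_s$.
\item[-] $B_y$ is the indecomposable bimodule attached to $y$. Its form is
restricted from the Bott-Samelson bimodule of a reduced word, and $b_y$ is its
vector $1\otimes\cdots\otimes1$, which spans the lowest degree $-\ell(y)$.
\end{itemize}
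\end{notation}

Fix $w\in W$. Call a total order $\prec$ on $W$ \emph{admissible} if $x\prec z$
whenever $w^{-1}x<w^{-1}z$ in the Bruhat order. For an interval $C$ of such an
order, let $\Phi^w_CB$ be the projection of
$B\cap\bigoplus_{z\preceq\max C}B_{Q,z}$ to $\bigoplus_{z\in C}B_{Q,z}$. It
inherits a $Q$-valued form. We write $\Phi^w_x$ when $C=\{x\}$. The map
$W\to W/W_I$ preserves the Bruhat order, so for each $I$ there is an admissible
order in which all cosets $zW_I$ are intervals. These twisted filtrations were
studied by Gobet \cite{Go}. We include the proof of freeness, which is
Soergel's argument, because we must keep track of the forms.

\begin{lemma}\label{flag}
Let $B$ be a Soergel bimodule.
\begin{enumerate}
\item $\Phi^w_CB$ is a graded free left $R$-module, independent of the
admissible order in which $C$ is an interval.
\item At the prime $(\beta^\vee)$, $\beta\in\Delta^+_\lambda$, the module
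$\Phi^w_xB$ agrees with $\Gamma_xB$ if $x^{-1}\beta$ and $w^{-1}\beta$ have the
same sign, and with $\Gamma^xB$ otherwise. At all other primes of height one,
the three modules agree.
\item Let $u$ be the first element of the coset $C=uW_I$, so that $uw_I$ is the
last, and put $E=\Phi^w_CB$. Then $\Phi^w_u(BB_I)$ is $E$ with degrees raised
by $\ell(w_I)$ and form multiplied by $u(\pi_I)$. Likewise
$\Phi^w_{uw_I}(BB_I)$ is $E$ with degrees lowered by $\ell(w_I)$ and form
multiplied by $(-1)^{\ell(w_I)}/u(\pi_I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that all $\Phi^w_xB$ are free for one admissible order. Any other is
reached by swapping neighbours $x,z$ for which $w^{-1}x$ and $w^{-1}z$ are
incomparable. Then $zx^{-1}$ is not a reflection, so the graphs of $x$ and $z$
meet in codimension at least two and $\mathrm{Ext}^1_{R\otimes R}(R_z,R_x)=0$.
Thus $\Phi^w_{\{x,z\}}B=\Phi^w_xB\oplus\Phi^w_zB$, and the swap changes
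nothing.

For such a $B$, take an order in which the cosets are intervals. Since $R$ is
free over $R^I$, and $R^I$ acts on the right of $E$ through $u$, we have, up to
the shift,
$$\Phi^w_C(BB_I)=E\otimes_{R^I}R=E\otimes_RY,\qquad
Y=R_u\otimes_{R^I}R\subset\bigoplus_{z\in C}R_z .$$
Here $E\otimes_RY$ is a tensor product of left modules. By the formula for
$\partial_I$, the form on $Y$ is $1/z(\pi_I)$ on the $z$-component. The
projection of $Y$ to each $R_z$ is onto, so by unimodularity
$Y\cap R_u=u(\pi_I)R_u$. This gives (3) for $B$. Taking $W_I=\{1,s\}$ shows
that freeness passes from $B$ to $BB_s$. It holds for $R$ and passes to direct
summands, so it holds for all Soergel bimodules.

Let $\mfp$ be a prime of height one. For $z\neq z'$, the maps
$z,z':R\to R/\mfp$ coincide only if $\mfp=(\beta^\vee)$ and $z'=s_\beta z$. By
the Chinese remainder theorem, $B_\mfp$ splits according to the pairs
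$\{z,s_\beta z\}$ if $\mfp=(\beta^\vee)$, and splits completely otherwise.
Moreover $z\prec s_\beta z$ exactly when $z^{-1}\beta$ and $w^{-1}\beta$ have
the same sign. This proves (2), and shows that the localizations of $\Phi_C^wB$
do not depend on the order. A free module is the intersection of these
localizations, which completes (1).
\end{proof}

We use the following results of Elias and Williamson.

\begin{theorem}\label{EW} (\cite{EW14}; \cite[\S2.2, \S2.3]{EW21})
\begin{enumerate}
\item The graded ring $\End^\bullet(B_y)$ is zero in negative degrees and is
$\bbR$ in degree $0$. The module $\Phi^1_xB_y$ vanishes unless $x\le y$, and
for $x<y$ it is generated in degrees $>-\ell(x)$.
\item If $ys>y$, then $B_yB_s$ is an orthogonal sum of unshifted bimodules
$B_z$ with $\ell(z)\equiv\ell(y)+1\pmod2$, one of which is $B_{ys}$. Each
carries $(-1)^{(\ell(y)+1-\ell(z))/2}$ times its standard form.
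\end{enumerate}
\end{theorem}
Part (1) is Soergel's conjecture. Our left and right actions are opposite to
those of \cite{EW21}, where (2) is stated for multiplication on either side.

For a reduced word $x=s_1\cdots s_k$ in $W$, the $x$-component of $b_x$
generates $\Gamma^xB_x$. Its norm is
$\prod_i1/(s_1\cdots s_i\alpha_{s_i}^\vee)=(-1)^{\ell(x)}/\pi_x$, so
$\Gamma_xB_x=\pi_x\Gamma^xB_x$. By Lemma \ref{flag}(2), $\Phi^w_xB_x$ is
generated by this component times the product of the $\beta^\vee$ over
$\beta\in\Inv(x)\cap\Inv(w)$. The degree and norm of this generator are
\begin{equation}\label{dn}
d_{x,w}=\ell(w)-\ell(w^{-1}x),\qquad
n_{x,w}=\frac{(-1)^{\ell(x)}}{\pi_x}
\prod_{\beta\in\Inv(x)\cap\Inv(w)}(\beta^\vee)^2 .
\end{equation}

Now let $\delta$ be a direction in the chamber $w$. For an $R$-module $N$, put
$N_\delta=\bbR[t]\otimes_RN$, where $H\mapsto\delta(H)t$. If
$\Inv(x)\cap\Inv(w)$ has $k$ elements, then $d_{x,w}=2k-\ell(x)$ and
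$n_{x,w}(\delta)$ has sign $(-1)^{\ell(x)+k}$. Therefore
\begin{equation}\label{nsign}
n_{x,w}(t\delta)\in\bbR_{>0}\cdot(-1)^{(\ell(x)-d_{x,w})/2}\,t^{d_{x,w}}.
\end{equation}

\begin{definition}
Let $N$ be a graded free $\bbR[t]$-module of finite rank, where $\deg t=2$,
with a non-degenerate symmetric form of degree $0$ valued in $\bbR[t^{\pm1}]$.
We say that $N$ has \emph{type $m$} if it has a homogeneous orthogonal basis in
which each vector has degree $i\equiv m\pmod2$ and norm $(-1)^{(m-i)/2}t^i$.
\end{definition}

Suppose that $N$ lives in degrees congruent to $m$ modulo $2$, and let $F_k$ be
the image of $N^{m+2k}$ in the real quadratic space $N/(t-1)N$. Then $N$ has
type $m$ if and only if, for all $k$, the space $F_k\cap F_{k-1}^\perp$ is a
$(-1)^k$-definite complement to $F_{k-1}$ in $F_k$. In particular, type $m$
passes to orthogonal summands. An equivalent condition is that every $F_k$ is
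non-degenerate and
\begin{equation}\label{criterion}
\sig F_k=\sum_{i\le k}(-1)^i\dim(F_i/F_{i-1}).
\end{equation}
The following lemma drives the induction.

\begin{lemma}\label{key}
Let $N$ have type $m$, and let $p$ be a self-adjoint idempotent of degree $0$
on $N[t^{-1}]$ such that $tpN\subset N$. Then $N'=pN$ has type $m$ if and only
if $N''=N\cap\ker p$ has type $m$.
\end{lemma}
\begin{proof}
The filtrations attached to $N'$ and $N''$ are $F'_k=pF_k$ and
$F''_k=F_k\cap\ker p$. Let $d'_k$ and $d''_k$ be the dimensions of their
successive quotients, so that $\dim(F_k/F_{k-1})=d'_k+d''_k$. By hypothesis
$pF_{k-1}\subset F_k$, and hence $(1-p)F_{k-1}\subset F''_k$. Therefore
$$F_{k-1}\subset F'_{k-1}\oplus F''_k\subset F_k .$$
Any subspace between $F_{k-1}$ and $F_k$ is the orthogonal sum of $F_{k-1}$ and
a $(-1)^k$-definite space. Here that space has dimension $d''_k$. Since
$F'_{k-1}$ and $F''_k$ are orthogonal, both are non-degenerate, and
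$$\sig F'_{k-1}+\sig F''_k=\sig F_{k-1}+(-1)^kd''_k
=\sum_{i\le k-1}(-1)^id'_i+\sum_{i\le k}(-1)^id''_i .$$
So \eqref{criterion} holds for $F'_{k-1}$ if and only if it holds for $F''_k$.
\end{proof}

\begin{theorem}\label{HR}
Let $\delta$ be a direction in the chamber $w$. For all $x,y\in W$, the module
$(\Phi^w_xB_y)_\delta$ has type $\ell(y)$.
\end{theorem}
\begin{proof}
We use descending induction on $\ell(x)$, for all $y$ at once. If $x=w_0$, the
module vanishes unless $y=w_0$, and then \eqref{nsign} applies.

Otherwise choose a simple reflection $s=s_\alpha$ with $xs>x$. Write
$\{x,xs\}=\{u,us\}$ with $u\prec us$. Then $w^{-1}u\alpha>0$, so
$$c=(\delta,u\alpha^\vee)>0.$$
Let $y$ satisfy $ys>y$. We prove the assertion for $y$ and for $ys$, which
covers all of $W$.

Put $N=(\Phi^w_{\{u,us\}}B_y)_\delta$. By Lemma \ref{flag}(3),
$(\Phi^w_u(B_yB_s))_\delta$ is $N$ with degrees raised by $1$ and form
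multiplied by $ct$. Similarly $(\Phi^w_{us}(B_yB_s))_\delta$ is $N$ with
degrees lowered by $1$ and form multiplied by $-1/(ct)$. Since $c>0$, each of
these two modules has type $\ell(y)+1$ if and only if $N$ has type $\ell(y)$.

By Theorem \ref{EW}(2) and the induction hypothesis,
$(\Phi^w_{xs}(B_yB_s))_\delta$ has type $\ell(y)+1$. Hence $N$ has type
$\ell(y)$, and $(\Phi^w_x(B_yB_s))_\delta$ has type $\ell(y)+1$. So does its
orthogonal summand $(\Phi^w_xB_{ys})_\delta$. This is the assertion for $ys$.

Let $p$ be the projection of $N[t^{-1}]$ to the $us$-component. The operator
$b\mapsto u(\alpha^\vee)b-b\alpha^\vee$ preserves $N$ and equals $2ct\,p$. The
sequence of free modules
$$0\to\Phi^w_uB_y\to\Phi^w_{\{u,us\}}B_y\to\Phi^w_{us}B_y\to0$$
stays exact under specialization. So $N\cap\ker p=(\Phi^w_uB_y)_\delta$ and
$pN=(\Phi^w_{us}B_y)_\delta$. The one indexed by $xs$ has type $\ell(y)$ by
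induction. By Lemma \ref{key}, so does the one indexed by $x$.
\end{proof}

The wall-crossing pattern of this induction goes back to Gabber and Joseph
\cite{GJ}, and the two-point module $N$ is a twisted analogue of the
$\mathbb P^1$-sheaves of \cite{Wi}.

It remains to account for $\theta$. An \emph{equivariant} Soergel bimodule is
one with an $\bbR$-linear involution $\vartheta$ of degree $0$ such that
$\vartheta(fbg)=\theta(f)\vartheta(b)\theta(g)$. For $y\in W^\theta$, the twist
of $B_y$ by $\theta$ is isomorphic to $B_y$. So by Theorem \ref{EW}(1), $B_y$
has a unique such involution fixing $b_y$. It satisfies
$(\vartheta b,\vartheta b')=\theta((b,b'))$. Indeed, forms on $B_y$ are unique
up to a scalar, and the norm $(-1)^{\ell(y)}/\pi_y$ is $\theta$-fixed.

If $w\in W^\theta$, then $\theta$ permutes the admissible orders. By Lemma
\ref{flag}(1), $\vartheta$ preserves $\Phi^w_CB$ whenever $\theta C=C$. For
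$x\in W^\theta$, put
$$\phi^w_x(B)=\sum_i\tr\big(\vartheta,(\Phi^w_xB/R_+\Phi^w_xB)^i\big)\,v^i.$$
For $w=1$, the next result is Lusztig's interpretation of $P^\theta_{x,y}$ as a
trace \cite[Chapter 16]{L}; see also \cite{El}. For $\theta=1$ it is contained
in \cite{Go}.

\begin{proposition}\label{trace}
For $w,x,y\in W^\theta$, we have
$v^{-d_{x,w}}\phi^w_x(B_y)=v^{\ell(y)-\ell(x)}P^{\theta,w}_{x,y}(v^{-2})$.
\end{proposition}
\begin{proof}
Put
$$\mathrm{ch}_w(B)=\sum_{x\in W^\theta}v^{-d_{x,w}}\phi^w_x(B)\,
\bH_{w^{-1}}^{-1}\bH_{w^{-1}x}.$$
We must show that $\mathrm{ch}_w(B_y)=\underline\bH_y$.

Let $I$ be a $\theta$-orbit, put $l=\ell(w_I)$, and give $BB_I$ the involution
$\vartheta\otimes\theta$. In a $\theta$-stable coset $C$ of $W_I$, the only
fixed elements are the first, $u$, and the last, $uw_I$. Filter $E=\Phi^w_CB$
by $\ell(w^{-1}z)$. Each step is a direct sum of modules $\Phi^w_zB$, which
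$\vartheta$ permutes. So the graded trace on $E/R_+E$ is
$\phi=\phi^w_u(B)+\phi^w_{uw_I}(B)$. Since $u(\pi_I)$ is $\theta$-fixed, Lemma
\ref{flag}(3) gives $\phi^w_u(BB_I)=v^l\phi$ and
$\phi^w_{uw_I}(BB_I)=v^{-l}\phi$. By the quadratic relation, this says that
$$\mathrm{ch}_w(BB_I)=\mathrm{ch}_w(B)\,(\bH_{w_I}+v^l).$$
As $\mathrm{ch}_w(R)=1$, the value of $\mathrm{ch}_w$ on a product
$RB_{I_1}\cdots B_{I_k}$ does not depend on $w$.

Every equivariant $B$ is a summand of $B\oplus{}^\theta B$ with the swapping
involution. So, up to shift, the indecomposable equivariant bimodules are
$(B_z,\pm\vartheta)$ for $z\in W^\theta$, and $B_z\oplus B_{\theta z}$ for
$\theta z\ne z$. On the latter, $\mathrm{ch}_w$ vanishes. For a reduced word
$y=w_{I_1}\cdots w_{I_k}$, the product above is $(B_y,\vartheta)$ plus summands
with $z<y$. By induction on $y$, $\mathrm{ch}_w(B_y)$ does not depend on $w$.

By Lemma \ref{flag}(2), $\Phi^{w_0}_xB_y$ is the dual lattice of $\Phi^1_xB_y$,
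so $\phi^{w_0}_x(B_y)=\overline{\phi^1_x(B_y)}$. Also $d_{x,w_0}=-d_{x,1}$ and
$\bH_{w_0}^{-1}\bH_{w_0x}=\overline{\bH_x}$. Hence
$\mathrm{ch}_1(B_y)=\mathrm{ch}_{w_0}(B_y)=\overline{\mathrm{ch}_1(B_y)}$. By
Theorem \ref{EW}(1), this element lies in $\bH_y+\sum_{x<y}v\bbZ[v]\bH_x$. It
therefore equals $\underline\bH_y$.
\end{proof}

\section{Comparing Signed Kazhdan-Lusztig Polynomials and Dyer-Lehrer
Polynomials}
\begin{notation}
In this section:
\begin{itemize}
\item[-] $\cP_0=\cP(w_0\lambda)$ and $\bbV=\bbV_{w_0\lambda}$. The ring $T^J$
consists of the $W_J$-invariants in $T$.
\item[-] $\widehat B_y=T\otimes_RB_y$. For $y\in W^\theta$ it carries the
unimodular Hermitian form
$$\langle f\otimes b,g\otimes b'\rangle=fg^*\,(b,\vartheta b').$$
Right multiplication by $f\in T$ is adjoint to right multiplication by $f^*$.
\end{itemize}
\end{notation}

We recall Soergel's description of the deformed block.

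\begin{theorem}\label{Soergel} (\cite{S90}; see also \cite{F03,F06})
\begin{enumerate}
\item Each deformed Verma module of the block occurs once in $\cP_0$, and the
reduction of $\cP_0$ to category $\mathcal O$ is the injective hull of
$L(w_0\lambda)$.
\item The centre of the block is $\End(\cP_0)=Z=T\otimes_{T^W}T^J$, where
$f\otimes g$ acts on $M_T(x\lambda)$ by $f\,x(g)$.
\item The functor $\bbV$ to $Z$-modules is fully faithful on projectives. If
$y$ is longest in $yW_J$, then
$\bbV\cP(y\lambda)\otimes_{T^J}T\cong\widehat B_y$.
\end{enumerate}
\end{theorem}
For singular $\lambda$, the last isomorphism comes from the regular case by
translation out of the walls, which $\bbV$ turns into $-\otimes_{T^J}T$.

\begin{proposition}\label{compare}
There are signs $c_y$, for $y\in D_\lambda$, with the following property. For
all $x,y\in D_\lambda$ and $w\in W^\theta$, the Hermitian $T$-module
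$\bbV_{y\lambda}M^w_T(x\lambda)$ is isometric to $T\otimes_R\Phi^w_xB_y$ with
the form $c_xc_y\,n_{x,w}^{-1}\langle\cdot,\cdot\rangle$.
\end{proposition}
\begin{proof}
\emph{Step 1: a form on $\cP_0$.} The weight $w_0\lambda$ is imaginary, so the
reductions of $\cP_0$ and $\cP_0^h$ are isomorphic by Theorem \ref{Soergel}(1).
By projectivity and Nakayama's lemma, there is an isomorphism
$\psi:\cP_0\to\cP_0^h$. Since $\End(\cP_0)$ is local, one of $\psi+\psi^h$ and
$\sqrt{-1}(\psi-\psi^h)$ is an isomorphism. So $\cP_0$ has a unimodular
invariant Hermitian form. Over $\bbF$, the module $\cP_0$ is the direct sum of
the $M_\bbF(\nu)$ for $\nu\in W\lambda$, and the form pairs $M_\bbF(\nu)$ only
with $M_\bbF(\nu^*)$. Hence the right action of $g\in T^J$ is adjoint to that
of $g^*$.

Give $\widetilde\cP=\cP_0\otimes_{T^J}T$ the unimodular Hermitian form
$$\langle m\otimes f,n\otimes g\rangle=\langle m\,\partial_J(fg^*),n\rangle.$$
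Over $\bbF$, the right action of $T$ splits $\widetilde\cP$ into components
$M_\bbF(x\lambda)$, one for each $x\in W$. For $x\in D_\lambda$, this component
is orthogonal to the others.

\emph{Step 2: the lattices in a component.} Let $x\in D_\lambda$ and
$M=M_T(x\lambda)$. The projection of $\widetilde\cP$ to the $x$-component is
the image of a nonzero map $\cP_0\to M_\bbF(x\lambda)$, and such a map is
unique up to a scalar. The dual Verma module has simple head $L(w_0\lambda)$,
so $\cP_0$ surjects onto $M^\vee$. The projection is therefore isomorphic to
$M^\vee$. By unimodularity, the intersection of $\widetilde\cP$ with the
component is the Hermitian dual of the projection, and we identify it with $M$.
The form of $\widetilde\cP$ restricts on $M$ to $u_x$ times the Shapovalov
form, for some nonzero $u_x\in T$. The projection is then $u_x^{-1}M^\vee$.

\emph{Step 3: identifying the bimodule and its form.} Put
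$X_y=\bbV_{y\lambda}\widetilde\cP$ and $\widetilde Z=T\otimes_{T^W}T$. The
algebra $\widetilde Z$ is Frobenius over $T$, and $B_y$ is self-dual. So
Theorem \ref{Soergel}(3) gives isomorphisms of bimodules
$$X_y\cong\Hom_{\widetilde Z}(\widehat B_y,\widetilde Z)
\cong\Hom_T(\widehat B_y,T)\cong\widehat B_y .$$
By Lemma \ref{mult}, the form on $X_y$ is unimodular. Transported to
$\widehat B_y$, it equals $\langle a\,\cdot,\cdot\rangle$ for a self-adjoint
bimodule automorphism $a$. By Theorem \ref{EW}(1), $\End(\widehat B_y)$ is a
complete local ring with residue field $\bbC$. So $a$ is a nonzero real number
times $1+n$, with $n$ self-adjoint and in the radical. The binomial series
gives a self-adjoint square root of $1+n$. Thus there is a bimodule isometry
from $X_y$ to $\widehat B_y$ with the form $c_y\langle\cdot,\cdot\rangle$, for
a sign $c_y$. By Step 2, it identifies
$$T\otimes_R\Gamma_xB_y=\bbV_{y\lambda}M,\qquad
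T\otimes_R\Gamma^xB_y=u_x^{-1}\bbV_{y\lambda}M^\vee .$$

\emph{Step 4: the twisted lattices.} Both $T\otimes_R\Phi^w_xB_y$ and
$$\bbV_{y\lambda}M^w_T(x\lambda)
=(\bbV_{y\lambda}M)[\pi_w^{-1}]\cap\bbV_{y\lambda}M^\vee$$
are the intersections of their localizations at primes of height one. We
compare these using Lemma \ref{flag}(2). Away from the primes $(\beta^\vee)$,
$\beta\in\Delta_\lambda^+$, both agree with $\bbV_{y\lambda}M$. At
$(\beta^\vee)$ there are three cases.
\begin{itemize}
\item[-] If $\beta\in\Inv(x)$, then $(x\lambda)_\beta\le0$ and $M=M^\vee$
locally. The first module is $\bbV_{y\lambda}M$ or $u_x^{-1}\bbV_{y\lambda}M$,
according as $\beta\in\Inv(w)$ or not. The second is $\bbV_{y\lambda}M$.
\item[-] If $\beta\notin\Inv(x)\cup\Inv(w)$, both are $\bbV_{y\lambda}M$.
\item[-] If $\beta\in\Inv(w)\setminus\Inv(x)$, the first is
$u_x^{-1}\bbV_{y\lambda}M^\vee$ and the second is $\bbV_{y\lambda}M^\vee$.
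\end{itemize}
So the two modules differ by a scalar that does not depend on $y$. Hence
$\bbV_{y\lambda}M^w_T(x\lambda)$ is isometric to $T\otimes_R\Phi^w_xB_y$ with a
form $c_y\,g\,\langle\cdot,\cdot\rangle$, where $g=g^*\in\bbF$ does not depend
on $y$.

To find $g$, take $y=x$. Then $\bbV_{x\lambda}M^w_T(x\lambda)$ has rank one,
and a generator has unit norm. So $g\,n_{x,w}$ is a $*$-fixed unit of $T$, and
since the highest weight vector has positive norm, its constant term has sign
$c_x$. Extracting a square root, we may rescale so that $g=c_xn_{x,w}^{-1}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We begin with (3). Put $N=(\Phi^w_xB_y)_\delta$ and
$V^i=N^i\cap(N^{i-2})^\perp$. By Theorem \ref{HR}, $N$ is the orthogonal sum of
the $\bbR[t]\otimes V^i$, and the form on $V^i$ is $(-1)^{(\ell(y)-i)/2}t^i$
times a positive definite form. Since $\theta\delta=\delta$, the involution
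$\vartheta$ acts on $N$ as an $\bbR[t]$-linear graded isometry. So it preserves
each $V^i$, and the form $t^{-i}(b,\vartheta b')$ on $V^i$ has signature
$(-1)^{(\ell(y)-i)/2}\tr(\vartheta,V^i)$.

Now specialize Proposition \ref{compare} along $\delta$ and use \eqref{nsign}.
The $j^{\text{th}}$ layer of $\bbV_{y\lambda}M^w_A(x\lambda)$ is
$\bbC\otimes V^{j+d_{x,w}}$, and its signature is
$$c_xc_y\,(-1)^{(\ell(y)-\ell(x)-j)/2}\tr(\vartheta,V^{j+d_{x,w}}).$$
By Proposition \ref{trace}, the trace is the coefficient of
$q^{(\ell(y)-\ell(x)-j)/2}$ in $P^{\theta,w}_{x,y}(q)$. Lemma \ref{mult} now
gives
$$\widetilde P^{\lambda,\delta}_{x,y}(q)=c_xc_y\,P^{\theta,w}_{x,y}(-q).$$

To find the signs, take $\delta=\rho$ and $y=w_0$, so that $w=1$ and
$P^\theta_{x,w_0}=1$. Because $x$ is longest in its coset, a root
$\beta\in\Delta_\lambda^+$ has $(x\lambda)_\beta>0$ exactly when
$\beta\notin\Inv(x)$. There are $\ell(w_0)-\ell(x)$ such roots, so Theorem
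\ref{socle} gives $c_xc_{w_0}=\eta(x\lambda,w_0\lambda)$. Multiplying this by
the same equation for $y$ gives $c_xc_y=\eta(x\lambda,y\lambda)$, which proves
(3).

The sum of the signatures of all the layers of a lattice is the signature of
its form for $t$ positive and infinitesimal. This depends only on the ambient
space over $\bbC((t))$. The lattices $\bbV_{y\lambda}M_A(x\lambda)$ and
$\bbV_{y\lambda}M_A^w(x\lambda)$ lie in the same space, so
$P^{\lambda,\delta}_{x,y}(1)=\widetilde P^{\lambda,\delta}_{x,y}(1)$. This
proves (2).

The hypothesis of (1) says that $\Inv(w)\subset\Inv(x)$. Then $\pi_w$ is prime
to the Shapovalov determinants, so $M^w_T(x\lambda)=M_T(x\lambda)$. Moreover
$\bH_{x^{-1}w}\bH_{w^{-1}}=\bH_{x^{-1}}$. The coefficient of $\bH_z$ in any
element $h$ is the coefficient of $\bH_1$ in $\bH_{z^{-1}}h$. So the
coefficient of $\bH_{w^{-1}x}$ in $\bH_{w^{-1}}\underline\bH_y$ equals that of
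$\bH_x$ in $\underline\bH_y$. Thus $P^{\theta,w}_{x,y}=P^\theta_{x,y}$, and (1)
follows from (3).
\end{proof}

In equal rank we have $\vartheta=1$, and no cancellation occurs. Taking $\g_0$
compact, the next corollary applies to every real weight.

\begin{corollary}
Suppose that $\g_0$ has equal rank and that $\delta$ lies in the chamber $w$.
Each Jantzen layer of the twisted Verma module $M^w(x\lambda)$ is semisimple.
The multiplicity of $L(y\lambda)$ in the $j^{\text{th}}$ layer is the
coefficient of $q^k$ in $P^{\theta,w}_{x,y}$, where
$k=(\ell(y)-\ell(x)-j)/2$. The form on the multiplicity space is definite, of
sign $(-1)^k\eta(x\lambda,y\lambda)$.
\end{corollary}
\begin{proof}
The proof above gives the dimensions and the definiteness. Since all weights in
$W\lambda$ are imaginary, a layer has no nonzero isotropic submodule. So every
submodule has an orthogonal complement.
\end{proof}

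We can also extend the inversion formula of \cite{Y12b} to all real forms. Put
$ch_s^+M(\mu)=e^{-t\rho}ch_sM(\mu+t\rho)$ for small $t>0$; these characters are
computed in \cite{Y05}. Let $\sgn$ denote the sign character of the Coxeter
group $W^\theta$.

\begin{corollary}
For every $\g_0$, every $\lambda$ and every $x\in D_\lambda$,
$$ch_sL(x\lambda)=\sum_{z\in W^\theta}\sgn(xz)\,\eta(x\lambda,z\lambda)\,
P^\theta_{w_0z,w_0x}(-1)\;ch_s^+M(z\lambda).$$
\end{corollary}
\begin{proof}
For $y\in D_\lambda$, the polynomial $P^\theta_{z,y}$ depends only on
$zW_J^\theta$ \cite[Theorem 6.6]{L}. So for every $z\in W^\theta$ the Main
Theorem gives
$$ch_s^+M(z\lambda)=\sum_{y\in D_\lambda}\eta(z\lambda,y\lambda)\,
P^\theta_{z,y}(-1)\,ch_sL(y\lambda).$$
Substitute this into the right-hand side. The sum
$\sum_z\sgn(xz)P^\theta_{w_0z,w_0x}P^\theta_{z,y}$ is $1$ for $x=y$ and $0$
otherwise \cite[Chapters 10 and 11]{L}.
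\end{proof}

Finally, we show that parts (1) and (2) of the Main Theorem are sharp.

\begin{proposition}\label{necessary}
Suppose that $\g_0$ has equal rank, and fix $x$ and $\delta$. If the identity
in part (1) holds for all $y\in D_\lambda$, even just at $q=1$, then $\delta$
satisfies the hypothesis of part (1).
\end{proposition}
\begin{proof}
The assumption implies that $M(x\lambda+t\delta)$ and $M(x\lambda+t\rho)$ have
the same signature on each $U_\kappa$ for small $t>0$. So their determinants
have the same sign. Suppose that some $\beta>0$ has
$n=(x\lambda)_\beta\in\bbZ_{>0}$ and $\delta_\beta<0$, and choose it with
$\hgt(n\beta)$ minimal. In the determinant on $U_{n\beta}$, the factor
$\mu_\beta-n$ occurs once, and by minimality no other factor has different
signs at the two points. This is a contradiction.
\end{proof}

\begin{example}\label{su4}
Williamson \cite{Wi} found that the Jantzen filtration for $\mathfrak{sl}_4$
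depends on the direction. The following calculation shows that the signs change
inside a single chamber. Let $\g_0=\mathfrak{su}(4)$, and let $\lambda$ have
values $(0,1,0)$ on the simple coroots. Take $x=s_1s_3$ and
$y=s_1s_3s_2s_1s_3$. Then $x\lambda=\lambda$,
$y\lambda=\lambda-\alpha_1-\alpha_2-\alpha_3$ and $P_{x,y}=1+q$.

Write $\delta_i=\delta_{\alpha_i}$, $(a,b,c)=t(\delta_1,\delta_2,\delta_3)$,
$a'=a-1$ and $c'=c-1$. In the basis $u_1=f_1f_3f_2$, $u_2=f_3f_2f_1$,
$u_3=f_1f_2f_3$, $u_4=f_2f_1f_3$, the form of $M(\lambda+t\delta)$ has matrix
$$\begin{pmatrix}
abc&a'bc&abc'&a'bc'\\
a'bc&a'(b+1)c&a'bc'&a'(b+1)c'\\
abc'&a'bc'&a(b+1)c'&a'(b+1)c'\\
a'bc'&a'(b+1)c'&a'(b+1)c'&a'(b+2)c'
\end{pmatrix}.$$
At $t=0$ the radical is spanned by $u_1$ and $z=u_2-u_3$. It is accounted for
by the two composition factors $L(y\lambda)$. We have
$$\langle z,z\rangle=-(a+2b+c)+O(t^2),\qquad
\langle u_1,z\rangle=b(a-c),\qquad\langle u_1,u_1\rangle=abc.$$
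So the coefficient of $q$ in $P^{\lambda,\delta}_{x,y}$ is minus the sign of
$\delta_1+2\delta_2+\delta_3$. The directions $(2,2,-5)$ and $(2,2,-7)$ lie in
the same chamber and give opposite coefficients. By Proposition \ref{compare}
with $w=1$, the same happens for these $x$ and $y$ at the regular weight
$\lambda=\rho$.
\end{example}

\section{Conclusion}
For every real form, the substitution $q\mapsto-q$ computes the signatures of
Jantzen layers in every chamber, provided that the lattice is chosen to match
the chamber. For the ordinary Verma lattice, we have a combinatorial formula
for the whole polynomial on the cone in part (1), and for its value at $1$
everywhere. Outside that cone, Proposition \ref{compare} still expresses the
individual coefficients through the intersection form on $\Phi^1_xB_y$, but
they jump along hypersurfaces that need not be root hyperplanes. We do not know
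a combinatorial description of those hypersurfaces.

\end{document}
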